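\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ed}{\mathsf{ed}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\Dcal}{\mathcal{D}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Order-Optimal Deterministic Document Exchange\\ for a Constant Fraction of Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In document exchange, Alice holds an arbitrary string $x\in\bin^n$ and Bob holds a string $y$ at edit distance at most $\delta n$ from it. Alice sends one sketch, from which Bob must recover $x$. With unlimited time, the optimal sketch has $\Theta(\delta\log(1/\delta))\,n$ bits. The best efficient deterministic protocols, due to Cheng, Jin, Li and Wu (FOCS 2018) and to Haeupler (FOCS 2019), send $O(\delta\log^2(1/\delta))\,n$ bits.

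We give a deterministic protocol with the optimal size $O(\delta\log(1/\delta))\,n$. Its description contains a few sparse graphs that are sampled once, independently of the inputs. With overwhelming probability the resulting protocol is correct for all $x$ and $y$. A fully explicit variant sends $O(\delta\log(1/\delta)\log\log(1/\delta))\,n$ bits. Both run in polynomial time for every fixed $\delta$, and both give systematic edit-correcting codes with the same redundancy.
\end{abstract}

\section{Introduction}\label{sec:intro}

The edit distance $\ed(x,y)$ counts the fewest insertions, deletions and substitutions that turn $x$ into $y$. \emph{Document exchange} asks how many bits the holder of $x$ must send to the holder of $y$ so that the latter can compute $x$, given that $\ed(x,y)\le k$. For $n$-bit strings, Orlitsky \cite{Orl91} showed that $O(k\log(n/k))$ bits suffice. This is optimal, but his protocol takes exponential time, and he left open whether an efficient protocol can match it.

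A long line of work on randomized protocols \cite{IMS05,CGK16,BZ16} ended with Haeupler's protocol of optimal size \cite{Hae19}. These protocols succeed with high probability on a pair that is fixed before the coins are tossed. Error-correcting codes need more, because an adversary chooses $y$ after seeing the sketch. For deterministic protocols, Belazzougui \cite{Bel15} obtained $O(k^2+k\log^2n)$ bits. Cheng, Jin, Li and Wu \cite{CJLW18} and Haeupler \cite{Hae19} improved this to $O(k\log^2(n/k))$. Recent work has sharpened the leading constant in the redundancy of codes for a fixed number of edits \cite{EnG26,BWHV26,GSY26}. For a constant \emph{fraction} of edits, which is the subject of the survey \cite{HS21}, we know of no published improvement on the squared logarithm.

\begin{definition}[Problem $\Dcal_{n,\delta}$]
Alice maps $x\in\bin^n$ to a sketch. Bob maps the sketch and a string $y$ to an output. Both maps are deterministic, and the output must be $x$ whenever $\ed(x,y)\le\delta n$. The \emph{size} of the protocol is the largest length of a sketch.
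\end{definition}

\paragraph{Main contribution.} We remove the extra logarithm for every constant $\delta$. The constants in $O(\cdot)$ below are absolute.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1/4]$. There are protocols for $\Dcal_{n,\delta}$ that run in time $n^{O_\delta(1)}$ and have the following sizes.
\begin{enumerate}[label=(\arabic*)]
\item Size $O(\delta\log(1/\delta))\,n$. Both parties read a fixed string of length polynomial in $n$. A uniformly random string makes the protocol correct for all inputs with probability $1-2^{-\Omega_\delta(n)}$.
\item Size $O(\delta\log(1/\delta)\log\log(1/\delta))\,n$, with no auxiliary string.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:codes}
For every fixed $\delta\in(0,1/8]$ there are systematic binary codes for $n$-bit messages that correct any $\delta n$ edits, with deterministic polynomial-time encoding and decoding. A Monte Carlo construction has redundancy $O(\delta\log(1/\delta))\,n$. An explicit one has redundancy $O(\delta\log(1/\delta)\log\log(1/\delta))\,n$.
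\end{corollary}

Item (1) answers Orlitsky's question for deterministic protocols in the constant-fraction regime, by a Monte Carlo construction. We fall short of a complete answer in two respects. The explicit protocol loses a factor $\log\log(1/\delta)$, and the exponent of the running time depends on $\delta$.

\subsection{Proof Overview}\label{sec:overview}

Write $k=\delta n$ and $W=1/\delta$.

\paragraph{Multi-level hashing.} The protocols of \cite{IMS05,CJLW18,Hae19} maintain a guess that is right on all but $O(k)$ blocks of length $V$. Bob uses it to predict hash values of blocks of length $V/2$. He corrects the prediction with a code for Hamming errors, and then looks the blocks up in $y$. There are $\log W$ levels, and each costs $k\log W$ bits.

\paragraph{The \cite{JNW21} algorithm.} One step of our protocol resembles the edit distance sketch of Jin, Nelson and Wu, which builds on \cite{CGK16,BZ16}. Its decoder considers many random walks along the two strings. It discards the walks with many mismatches and keeps what the others agree on. A single walk can stay away from the true alignment at little cost, and the analysis controls this by passing to a matching of the string \emph{with itself} that leaves few symbols unmatched.

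We too restrict to walks with few mismatches and take their consensus, and we follow \cite{JNW21} in analyzing them through self-matchings. We cannot use the random walk of \cite{CGK16}, since our adversary would know its coins. A linear program chooses the distribution over walks instead.

\paragraph{Our improvements.} The first improvement passes from blocks of length $V$ to blocks of length $b\approx V^{7/8}$ in one stage. We describe a $V$-block by $V/b$ symbols that are attached to anchors in its content. The symbols do not change under a small shift, and one edit changes $O(1)$ of them. So Bob can predict all but $O(k)$ symbols from any walk that is \emph{roughly} correct.

Bob cannot recognize such a walk by himself, because $x$ may be nearly periodic. However, every walk composed with the true alignment is a self-matching of $x$. After rounding, these self-matchings have far less than $k$ bits of entropy, and Alice can list them locally without knowing $y$. She chooses $O(k)$ signed counters that detect all harmful ones. Bob finds a distribution over walks whose average fits the counters, and takes the majority for each symbol. With $O(\log\log W)$ stages this gives Item (2).

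The second improvement makes the stages cheaper as they go. After each stage we repair the blocks with few edits, so that the remaining errors are clustered. Clustered errors are cheaper to correct, and the costs then decrease geometrically. The code for clustered errors is the only part that is not explicit.

Several ingredients are borrowed. Hash functions with few false self-matches come from \cite{CJLW18,Hae19}. Content-defined anchors appear in \cite{BJKK04}, and their treatment in periodic regions is in the spirit of \cite{KK19}. Signed counters are from \cite{CCF02}, and decoding sparse linear sketches by linear programming is from \cite{BGIKS08}. En Gad \cite{EnG26} uses linear hashes of substring counts to prove the existence of deletion codes.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:protocol} gives the protocol and proves Theorem~\ref{thm:main} from one proposition, which Section~\ref{sec:walks} proves. Section~\ref{sec:discussion} lists open problems. Corollary~\ref{cor:codes} and the lower bound are in the appendix.

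\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Logarithms are binary. \emph{Efficient} means deterministic time $n^{O_\delta(1)}$. Strings are indexed from $0$ and are extended by zeros in both directions, and $s[i,j)$ is the substring on positions $i,\dots,j-1$. The $j$-th \emph{$V$-block} is $[jV,(j+1)V)$. A block of a string is \emph{wrong} if it differs from the same block of $x$.

Let $W$ be the largest power of two with $W\le1/\delta$, and put
\[
w=\log W,\qquad k=n/W,\qquad K=kw.
\]
We assume that $W$ exceeds a large absolute constant, since otherwise Alice can send $x$. We also assume that $n$ is large in terms of $W$, since otherwise Orlitsky's protocol is efficient. In particular, any $O_\delta(\log^2n)$ bits are at most $k$ bits.

Let $D=4w$ and $M=d^{D-1}$, where $d$ is the constant of Fact~\ref{fact:expander} below. Append the same number of zeros to $x$ and $y$, at most doubling $n$, so that
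\[
n=\Lambda M\nu^2
\]
for an integer $\nu$ and a power of two $\Lambda$ with $W^3\log(8n)\le\Lambda=O_\delta(\log n)$. The $\Lambda$-blocks are called \emph{units}. The number $\kappa_0=8\Lambda/W^3$ satisfies
\begin{equation}\label{eq:kraft}
8n\,(1+4/W^3)^{\Lambda}\,2^{-\kappa_0}\le\frac1{8n}
\qquad\text{and}\qquad
\frac n\Lambda\,\kappa_0\le\frac kW.
\end{equation}

\subsection{Edit Distance and Periods}

For the analysis we fix an alignment of $x$ and $y$ with at most $k$ edits. It is a monotone lattice path of points $(p,q)$ from $(0,0)$ to $(n,|y|)$, which we extend diagonally over the zeros. The \emph{offset} $p-q$ changes only at edits, and by at most one at each.

For an interval $I=[q,q')$ of $y$, let $e(I)$ count the edits that touch a path point with second coordinate in $[q,q']$. The offsets of those points differ by at most $e(I)$. If $e(I)=0$, then $y[I]$ is a copy of the substring of $x$ at their common offset.

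\begin{fact}[Consequence of \cite{FW65}]\label{fact:period}
Suppose that a string has least period $\pi\le b$. Then each substring of length at least $2b$ has least period $\pi$. All these substrings have the same lexicographically least factor of length $\pi$, and it occurs in a single residue class of positions modulo $\pi$.
\end{fact}

\subsection{Hamming Sketches and Expanders}

The next fact is obtained by sending syndromes of algebraic geometry codes \cite{TVZ82,HLP98}, as in \cite{CJLW18}.

\begin{fact}\label{fact:hamming}
Fix $R\ge1$ and $s\ge1$, and let $t\ge N/R$. A vector of $N$ entries with $s$ bits each has a sketch of $O(t(s+\log2R))$ bits, from which it can be recovered given any estimate with at most $t$ wrong entries. Both algorithms are deterministic and run in time polynomial in $N$.
\end{fact}

The following holds for a constant power of the Margulis--Gabber--Galil expander; see \cite[Sections 3 and 8]{HLW06}.

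\begin{fact}\label{fact:expander}
There is a constant $d$ such that, for every $\nu$, one can efficiently construct $d$ permutations of a set of $\nu^2$ vertices with the following property. Start at a uniform vertex $v_1$, and get $v_{i+1}$ from $v_i$ by a uniformly chosen permutation. For any index set $J$ and any vertex sets $B_i$ of density at most $2^{-10}$,
\[
\Pr[v_i\in B_i\text{ for all }i\in J]\le2^{-9(|J|-1)}.
\]
\end{fact}

\section{Sketches for Document Exchange}\label{sec:protocol}

\subsection{General Framework}

The sketch is a concatenation of parts, which Bob reads in order. All error bounds below are known in advance, so Alice computes every part from $x$ alone.

\begin{definition}[State and local vector]
Let $V\le W$ be a power of two with $V\ge2$, and let $1\le A\le w/\log V$. Bob is in \emph{state $(V,A)$} if he holds a string $z$ with at most $k/A^2$ wrong $V$-blocks.

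A \emph{local vector} has at most $V$ entries for each $V$-block $j$. These entries are computed from blocks $j-1,j,j+1$ of $x$ by a rule that both parties know.
\end{definition}

Applying the rule to $z$ gives an estimate of a local vector that is right outside $3k/A^2$ blocks. The parameter $A$ is the factor that we save in the next three lemmas.

\begin{lemma}[Transfer]\label{lem:transfer}
Let Bob be in state $(V,A)$. Suppose he has an estimate, with at most $t$ wrong entries, of a local vector whose entries have $s=O_\delta(1)$ bits. Let $t\ge k/W$. Then he can efficiently learn the vector from $O(t(s+w/A)+K/A)$ bits.

For $A>1$ the protocol uses a \emph{bin map} that depends only on $n,W,V,A$. A uniformly random map works for all inputs with probability at least $1-2^{-k/w}$. For $A=1$ no map is needed.
\end{lemma}

\begin{lemma}[Hashing]\label{lem:hash}
Let Bob be in state $(V,A)$, let $b$ divide $V$, and let $w/A\le h=O_\delta(1)$. Suppose he has a string with at most $t$ wrong $b$-blocks, where $t\ge k/W$. From $O(th+K/A)$ bits he can efficiently compute a string with at most $C_1K/(Ah)$ wrong $b$-blocks, where $C_1\ge1$ is an absolute constant.
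\end{lemma}

\begin{lemma}[Key Lemma]\label{lem:key}
Let Bob be in state $(V,A)$ with $V\ge w^{10}$. Put $r=2^{\lfloor(\log V)/8\rfloor}$ and $b=V/r$. From $O(K/A)$ bits he can efficiently compute a string with $O(k)$ wrong $b$-blocks.
\end{lemma}

Lemmas~\ref{lem:hash} and \ref{lem:key} use bin maps only through Lemma~\ref{lem:transfer}. We first show that the three lemmas imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Item (1) we always take $A=w/\log V$, and for Item (2) we always take $A=1$. Bob starts in state $(W,1)$ with any string, because there are only $k$ blocks of length $W$.

\paragraph*{\fbox{One stage.}}
Let the state be $(V,A)$ with $V\ge w^{10}$, and let $A'$ be the value that goes with the block length $b$ of Lemma~\ref{lem:key}. Since $\frac78\log V\le\log b\le0.9\log V$, we have $A'\le2A$.

Apply Lemma~\ref{lem:key}. Then apply Lemma~\ref{lem:hash} with $h=\lceil w/A\rceil$, and again with $h$ doubled each time, until $C_1K/(Ah)\le k/A'^2$. In every application $th=O(K/A)$, and there are $O(1+\log A)$ applications. Bob reaches state $(b,A')$ at a cost of $O(K(1+\log A)/A)$ bits.

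\paragraph*{\fbox{The last levels.}}
After $O(\log w)$ stages the state is some $(V,A)$ with $V<w^{10}$. Keep this state, and apply Lemma~\ref{lem:hash} with $h=\lceil w/A\rceil$ for $b=V/2,V/4,\dots,1$. Each application ends with at most $C_1k$ wrong blocks, so the next starts with at most $2C_1k$. Finally apply Lemma~\ref{lem:transfer} to the bits of $x$. Bob now knows $x$, and these levels cost $O((K/A)\log V)$ bits.

\paragraph*{\fbox{Bounds on the size.}}
In Item (1), $A$ grows by a factor of at least $1/0.9$ per stage, so the stages cost $O(K)$ in total. The last levels cost $O(k\log^2w)=O(K)$. The auxiliary string consists of one bin map for each of the $O(\log w)$ states, and a union bound gives the failure probability. In Item (2) the total is $O(K\log w)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transfer}}

Let $u=\lceil3k/A^2\rceil\ge k/W$. Fact~\ref{fact:hamming} costs $O(t(s+w))$ bits, which is enough if $A=1$, $s\ge w$ or $t\le u$. Assume that none of these holds.

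\paragraph*{\fbox{Clustering the errors.}}
Bob has the given estimate $v'$ and the estimate $v''$ computed from $z$. On each block he takes $v'$ if the two differ in more than $t/u$ entries, and $v''$ otherwise.

Where he takes a wrong $v''$, he makes at most $t/u$ more errors than $v'$ does, and there are at most $u$ such blocks. He replaces a correct $v''$ on fewer than $u$ blocks. So the merged estimate has at most $2t$ errors, and they lie in a set $U_0$ of at most $2u$ blocks.

\paragraph*{\fbox{The bin map.}}
Adding dummy entries, assume that there are $n$ blocks with $V$ entries each. The map sends every entry to one of $P$ bins, where $P$ is the least power of two above $8eV^2W^{1/A}u$. The number of \emph{repeats} of a set of blocks is the number of its entries minus the number of bins they use.

Put $a=\lceil6A\rceil$ and $\tau=2au$. We require that every set of $4u$ blocks, and hence every smaller set, has fewer than $\tau$ repeats. Exposing the entries of a fixed set one at a time, a random map fails on it with probability at most
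\[
\binom{4uV}{\tau}\Big(\frac{4uV}{P}\Big)^{\tau}\le\Big(\frac{16eu^2V^2}{\tau P}\Big)^{\tau}\le W^{-\tau/A}\le W^{-12u}.
\]
There are at most $(en/4u)^{4u}\le W^{8u}$ sets. So the requirement fails with probability at most $W^{-4u}\le2^{-k/w}$.

\paragraph*{\fbox{Correcting the errors.}}
Alice adds up the entries in each bin, bitwise modulo two. Bob's sums differ from hers in at most $2t$ bins. As $V\le W^{1/A}$, Fact~\ref{fact:hamming} gives him the differences for $O(t(s+w/A))$ bits.

Call a block \emph{suspicious} if at least $a$ of its entries go to bins with nonzero difference. All these bins are used by $U_0$. Hence fewer than $2u$ suspicious blocks lie outside $U_0$, since $2u$ of them together with $U_0$ would have $\tau$ repeats. Let $U_1$ consist of $U_0$ and the suspicious blocks. At most $2\tau$ entries of $U_1$ share a bin with another entry of $U_1$. For every other entry of $U_1$, the difference in its bin equals its own error.

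Bob adds to each entry of a suspicious block the difference in its bin. An error that remains either shares a bin within $U_1$, or is one of fewer than $a$ errors in a block of $U_0$ that is not suspicious. So at most $3\tau$ errors remain. Fact~\ref{fact:hamming} removes them for $O(Auw)=O(K/A)$ bits. \qed

\subsection{Proof of Lemma~\ref{lem:hash}}

Alice chooses functions $\psi_1,\dots,\psi_{\Lambda/b}\colon\bin^b\to\bin^h$ and sends them, using $O_\delta(\log n)$ bits. The \emph{hash} of the $i$-th $b$-block of a unit is its image under $\psi_i$. Bob learns all hashes of $x$ by Lemma~\ref{lem:transfer}. He then finds a string $z'$ of length $n$ such that
\begin{itemize}
\item $z'$ has the same hashes as $x$;
\item $\ed(z',y)\le k$;
\item $z'$ differs from $z$ in at most $k/A^2$ blocks of length $V$.
\end{itemize}
The string $x$ qualifies. A dynamic program finds some $z'$ efficiently: it records the position in $y$ and the two budgets, and tries all $2^V$ contents of each block. It remains to choose the functions so that $z'$ has few wrong $b$-blocks.

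\paragraph*{\fbox{Scripts.}}
A \emph{script} for a unit has an initial offset in $[-2n,2n]$ and an instruction for each $V$-block. An instruction either copies that block of $x$ or \emph{rewrites} it. A rewrite changes the current offset by some integer $s$, and produces the block by reading $x$ from that offset with some number $\ell$ of edits. There are at most $(4V)^\ell$ choices of the edits.

The \emph{length} $\kappa$ of a script is $\kappa_0$ plus $3w+2|s|+\ell\log(8V)$ for each rewrite. The possible rewrites of one block have total weight
\[
\sum_{s,\ell}(4V)^\ell\,W^{-3}4^{-|s|}(8V)^{-\ell}\le4/W^3.
\]
By \eqref{eq:kraft}, the scripts of a unit therefore satisfy $\sum2^{-\kappa}\le1/(8n)$.

\paragraph*{\fbox{Choosing the functions.}}
Alice requires that every script whose output has the same hashes as $x$ has at most $\kappa/h$ wrong $b$-blocks. For random functions, a given script violates this with probability at most $2^{-\kappa}$. A union bound over units and scripts shows that good functions exist.

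Scripts with $\kappa\ge\Lambda h$ cannot violate the requirement, and there are only $n^{O_\delta(1)}$ others. So Alice finds good functions efficiently by exhaustive search.

\paragraph*{\fbox{Final bounds.}}
The string $z'$ has $\ed(z',x)\le2k$ and at most $2k/A^2$ wrong $V$-blocks. Rewrite exactly those blocks, following an optimal alignment of $x$ and $z'$. This gives one script per unit, with $\sum|s|\le2k$ and $\sum\ell\le2k$ overall. Their total length is at most
\[
k/W+6K/A^2+4k+2k\log(8V)=O(K/A).
\]
Hence $z'$ has $O(K/(Ah))$ wrong $b$-blocks. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Put $\Delta=b/r^2$ and $I_p=[p-b,\,p+V+10b)$. Since $W$ is large, so is $r$. We have $r\le\Delta\le b/2$ and $|I_p|<2V$.

Let $s$ be a string, $p$ a position, and $S\subseteq\bin^{8b}$. A position $i$ is \emph{marked} if the \emph{word} $s[i,i+8b)$ belongs to $S$. For $0\le t<r$, \emph{bucket} $t$ is $[p+tb,\,p+(t+1)b)$. A bucket is \emph{anchored} if it contains a marked position, and then $a_t$ denotes the first one. Otherwise it is \emph{empty}.

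\begin{definition}[Suitable set]
The set $S$ \emph{suits} $s[I_p]$ if
\begin{enumerate}[label=(\arabic*)]
\item no marked position is within distance $2\Delta$ of $p+tb$, for any $0\le t\le r$;
\item every bucket whose $b$ words are pairwise distinct is anchored.
\end{enumerate}
\end{definition}

\begin{claim}\label{clm:list}
There is a list of at most $2V+1$ sets, computable in time depending only on $V$, that contains a suitable set for every string of length $|I_p|$.
\end{claim}
\begin{proof}
Put each word into $S$ independently with probability $\ln(4r)/b$. Condition (1) fails with probability at most $(r+1)(4\Delta+1)\ln(4r)/b\le1/4$. Condition (2) fails with probability at most $re^{-\ln(4r)}=1/4$. So some set suits half of any given collection of strings. There are fewer than $2^{2V}$ strings, and we choose the sets greedily.
\end{proof}

\begin{definition}[Symbols]\label{def:symbols}
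The $t$-th \emph{symbol} of $(s,p)$ with respect to $S$ is defined as follows.
\begin{itemize}
\item If bucket $t$ is anchored, it consists of the word at $a_t$ and the \emph{gap} $a_t-a_{t'}$. Here $t'$ is the last anchored bucket before $t$, and the gap is $\bot$ if there is none.
\item If bucket $t$ is empty, let $\pi_t$ be the least period of $s[p+(t+2)b,\,p+(t+7)b)$. If $\pi_t>b$, the symbol is $\bot$. Otherwise let the \emph{root} be the least factor of length $\pi_t$ of this substring, and let $\varphi_t$ be its position in $s$ modulo $\pi_t$. The symbol consists of the root, $\pi_t$, and the \emph{phase} $(\varphi_t-a_{t-1})\bmod\pi_t$. The phase is $\bot$ unless $t\ge1$ and bucket $t-1$ is anchored.
\end{itemize}
The \emph{positional part} of a symbol omits the word or the root. It has $O(\log V)$ bits.
\end{definition}

\begin{claim}\label{clm:shift}
Suppose that $S$ suits $s[I_p]$. If bucket $t$ is empty, then $s[p+(t+1)b,\,p+(t+8)b)$ has a period smaller than $b$. Moreover, $(s,p+\sigma)$ has the same symbols as $(s,p)$ for all $|\sigma|\le2\Delta$.
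\end{claim}
\begin{proof}
By Condition (2), an empty bucket contains two positions with equal words. Their distance is a period of the stated substring. By Condition (1), a shift by $\sigma$ does not change the marked positions of any bucket. For an empty bucket, the shifted substring in Definition~\ref{def:symbols} stays inside the periodic one. So Fact~\ref{fact:period} gives the same $\pi_t$, root and $\varphi_t$.
\end{proof}

For each $V$-block $j$, let $S_j$ be the first set in the list that suits $x[I_{jV}]$. The \emph{true symbols} are the symbols of $(x,jV)$ with respect to $S_j$, over all $j$. The next statement is our main technical result, and we prove it in Section~\ref{sec:walks}.

\begin{proposition}\label{prop:predict}
Let Bob be in state $(V,A)$ with $V\ge w^{10}$, and suppose he knows every $S_j$. From $O(k\log V)$ bits he can efficiently compute guesses for the true symbols, of which $O(k)$ are wrong.
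\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The \emph{advice} of block $j$ consists of the index of $S_j$, the first anchor relative to $jV$ if there is one, and $(\varphi_0-jV)\bmod\pi_0$ if bucket $0$ is empty. It has $O(\log V)$ bits, and the advice of all blocks is a local vector. Bob estimates it from $z$ and learns it by Lemma~\ref{lem:transfer} with $t=\lceil3k/A^2\rceil$.

He then guesses the true symbols by Proposition~\ref{prop:predict}. Their positional parts form a local vector, which he learns exactly by Lemma~\ref{lem:transfer} with $t=O(k)$. As $\log V\le w/A$, each of the three steps costs $O(K/A)$ bits.

Bob now obtains every $a_t$ by adding gaps to the first anchor. He also obtains $\varphi_t$ for every empty bucket. It comes from the advice if $t=0$, and from the phase if bucket $t-1$ is anchored. If bucket $t-1$ is empty, the two periodic substrings of Claim~\ref{clm:shift} overlap in $6b$ positions, so $\varphi_t=\varphi_{t-1}$ by Fact~\ref{fact:period}.

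Consider the $b$-block that starts at $jV+(t+2)b$. It lies inside the word at $a_t$ if bucket $t$ of block $j$ is anchored, and inside the periodic substring otherwise. So Bob can write it down correctly whenever his guess for that symbol is right. This covers all $b$-blocks but the first two, and leaves $O(k)$ of them wrong.
\end{proof}

\section{Walks on Self-similar Strings}\label{sec:walks}

We now prove Proposition~\ref{prop:predict}, keeping the notation of Section~\ref{sec:key}. We use only that $z$ has at most $k$ wrong $V$-blocks. Section~\ref{sec:shadows} reduces walks on $y$ to a small family of self-matchings of $x$. Section~\ref{sec:counters} builds counters that detect these, and Section~\ref{sec:together} completes the proof.

\subsection{Walks and Their Shadows}\label{sec:shadows}

A \emph{feature} is a triple $(j,t,\text{symbol})$. Let $F_j(s,p)$ be the indicator vector of the $r$ features given by the symbols of $(s,p)$ with respect to $S_j$. Put
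\[
F=\sum_jF_j(x,jV),\qquad G_j(s,p)=\frac1\Delta\sum_{\sigma=0}^{\Delta-1}F_j(s,p+\sigma).
\]
The features in the support of $F$ are the \emph{true features}. By Claim~\ref{clm:shift}, $G_j(x,jV)=F_j(x,jV)$. For other windows the symbols need not be stable under shifts, which is why we average.

\begin{lemma}\label{lem:smooth}
The following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\|G_j(s,p)-G_j(s,p')\|_1\le2r|p-p'|/\Delta$, and the same holds for the part with a fixed $t$, without the factor $r$.
\item If $(p,q)$ is on the alignment, then $\|G_j(y,q)-G_j(x,p)\|_1=O(\min\{e(I_q),V\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) holds because moving $p$ by one replaces one of the $\Delta$ terms.

For Item (2), the bound $2r\le V$ is trivial. Fix $\sigma$ and consider $(y,q+\sigma)$. Its $t$-th symbol is determined by the content of an interval $J_t\subseteq I_q$, defined as follows. The interval ends at $q+\sigma+(t+9)b$. If bucket $t$ is anchored, it starts at the previous anchored bucket. If bucket $t$ is empty, it starts at bucket $t-1$. If there is no such bucket, it starts at bucket $0$.

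Each position lies in $O(1)$ of the intervals $J_t$: those of nearby buckets, and that of the next anchored bucket. So $e(J_t)>0$ for only $O(e(I_q))$ values of $t$.

Fix a path point with second coordinate $q+(t+1)b$, and let its offset be $p-q+d_t$. Then $|d_t|\le e(I_q)$, and $d_t$ does not depend on $\sigma$. Since $q+(t+1)b\in J_t$, whenever $e(J_t)=0$ the $t$-th symbol of $(y,q+\sigma)$ equals that of $(x,p+d_t+\sigma)$.

Now average over $\sigma$ and sum over $t$. The $t$-th parts of $G_j(y,q)$ and $G_j(x,p+d_t)$ are at total distance $O(e(I_q))$. Replacing each $p+d_t$ by $p$ costs at most $2r\,e(I_q)/\Delta\le2e(I_q)$, by Item (1).
\end{proof}

\begin{definition}[Walk]
Let $\omega=(q_j)_{0\le j<n/V}$ be a nondecreasing sequence in $[0,|y|]$. Block $j$ is a \emph{mismatch} if $y[I_{q_j}]\ne z[I_{jV}]$. We call $\omega$ a \emph{walk} if $\sum_j|q_{j+1}-q_j-V|\le k$ and it has at most $10k$ mismatches. Put $G(\omega)=\sum_jG_j(y,q_j)$.
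\end{definition}

Every nondecreasing sequence with $\sum_j|q_{j+1}-q_j-V|\le k$ satisfies
\begin{equation}\label{eq:overlap}
\sum_j\min\{e(I_{q_j}),V\}\le7k.
\end{equation}
Indeed, at most $2k/V$ indices have $q_j-q_{j-1}<V/2$, and they contribute at most $2k$. The other $q_j$ are at least $V/2$ apart, so each edit is counted at most five times among them.

\begin{lemma}[The true walk]\label{lem:true}
There is a walk $\omega^*$ with $\|G(\omega^*)-F\|_1=O(k)$.
\end{lemma}
\begin{proof}
Choose $q_j$ so that $(jV,q_j)$ is on the alignment. This sequence is nondecreasing and has $\sum_j|q_{j+1}-q_j-V|\le k$. A mismatch at $j$ requires that $e(I_{q_j})>0$ or that one of the blocks $j-1,j,j+1$ of $z$ is wrong. By \eqref{eq:overlap} there are at most $7k+3k$ mismatches. The norm bound follows from Lemma~\ref{lem:smooth} and \eqref{eq:overlap}.
\end{proof}

Put $\Delta'=\Delta/r=V/r^4$.

\begin{definition}[Shadow]
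A \emph{local shadow} of a unit assigns a multiple $o_j$ of $\Delta'$ to each of its $V$-blocks, the first of them in $[-2n,2n]$. Its \emph{length} is
\[
\kappa=\kappa_0+3w\sum|o_{j+1}-o_j|/\Delta',
\]
where the sum is over consecutive blocks of the unit. A \emph{shadow} $o$ consists of one local shadow per unit. Its length is the sum of their lengths, and we put $H(o)=\sum_jG_j(x,jV+o_j)$.
\end{definition}

Shadows and the vectors $H(o)$ depend on $x$ only. Since $\sum_{s\in\mathbb Z}W^{-3|s|}\le1+4/W^3$, \eqref{eq:kraft} shows that the local shadows of a unit satisfy
\begin{equation}\label{eq:shadowkraft}
\sum2^{-\kappa}\le1/(8n).
\end{equation}

\begin{lemma}\label{lem:shadow}
Every walk $\omega$ has a shadow $o$ of length at most $19kw/\Delta'$ such that
\[
\|G(\omega)-H(o)\|_1=O(k)\qquad\text{and}\qquad\|F-H(o)\|_1\le40kr.
\]
\end{lemma}
\begin{proof}
For each $j$ let $(p_j,q_j)$ be a path point with $0\le p_j\le n$, chosen in path order. The numbers $\theta_j=p_j-jV$ have total variation at most $2k$.

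We round them lazily. Keep $o_j=o_{j-1}$ if $|\theta_j-o_{j-1}|\le\Delta'$. Otherwise, and for $j=0$, let $o_j$ be a multiple of $\Delta'$ nearest to $\theta_j$. Between two updates $\theta$ moves by at least $\Delta'/2$, so each jump of $o$ is at most three times that movement. Thus $\sum_j|o_{j+1}-o_j|\le6k$, and the length is at most $k/W+18kw/\Delta'\le19kw/\Delta'$.

Call $j$ \emph{plain} if it is not a mismatch, $e(I_{q_j})=0$, and blocks $j-1,j,j+1$ of $z$ are right. By \eqref{eq:overlap}, all but $20k$ indices are plain. For a plain $j$,
\[
x[I_{p_j}]=y[I_{q_j}]=z[I_{jV}]=x[I_{jV}].
\]
Since $\Delta+\Delta'\le2\Delta$, Claim~\ref{clm:shift} gives $G_j(y,q_j)=G_j(x,jV+o_j)=F_j(x,jV)$. This proves the second bound.

For any other $j$, Lemma~\ref{lem:smooth} gives
\[
\|G_j(y,q_j)-G_j(x,jV+o_j)\|_1\le O(\min\{e(I_{q_j}),V\})+2.
\]
Summing with \eqref{eq:overlap} proves the first bound.
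\end{proof}

\subsection{Counters}\label{sec:counters}

The edits may be concentrated in a few units, so the units have to share their counters. We share them along an expander, in groups small enough for Alice to check.

\begin{construction}\label{con:counters}
Identify the $M\nu^2$ units with the walks $v_1,\dots,v_D$ in the graph of Fact~\ref{fact:expander}. Such a walk is given by $v_1$ and a \emph{label} in $[d]^{D-1}$. For $i\in[D]$ and a vertex $v$, the \emph{group} $(i,v)$ consists of the units with $v_i=v$. It has $M$ units, and their labels are distinct. Each unit lies in $D$ groups.

Every group has $m_0$ counters, where $m_0$ is chosen so that the total $m=D\nu^2m_0$ lies in $[C_2k,2C_2k]$. The absolute constant $C_2$ is fixed at the end of the proof.

Number the blocks of a feature relative to its unit, so that each unit has the same $O_\delta(\log n)$ possible features. A \emph{table} assigns to each pair of a label and a feature an index $i\in[D]$, a counter $c\in[m_0]$ and a sign $\chi\in\{\pm1\}$. The feature is sent to counter $c$ of the group $(i,v_i)$ of its unit. For a vector $\xi$ indexed by features, $\Phi\xi\in\mathbb R^m$ holds in each counter the sum of $\chi(f)\xi(f)$ over the features $f$ sent there.
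\end{construction}

Clearly $\|\Phi\xi\|_1\le\|\xi\|_1$, and a table has $O_\delta(\log^2n)$ bits.

A \emph{test} is a tuple $(o^1,\dots,o^r;o)$ of shadows. It defines the following objects.
\begin{itemize}
\item $U$ is the set of true features at which $\frac1r\sum_iH(o^i)$ is at most $0.7$.
\item A counter is \emph{hit} if a feature of $U$ is sent to it. The first such feature is its \emph{representative}.
\item $\xi=F-H(o)$.
\end{itemize}
For a group $g$ we define four numbers.
\begin{itemize}
\item $\kappa_g$ is the total length of the $(r+1)M$ local shadows of its units.
\item $L_g$ is $1/D$ times the number of features of $U$ that belong to its units.
\item $Q_g=\sum\xi(f)^2$, over the features sent to $g$.
\item $X_g=\sum\chi(f)\chi(f^*)\xi(f)$, over the features $f$ that are sent to a hit counter of $g$ and differ from its representative $f^*$.
\end{itemize}
These numbers, and the hit counters of $g$, depend on the test only through the local shadows of the units of $g$.

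\begin{lemma}\label{lem:table}
Alice can efficiently find a table such that, for every test and every group $g$,
\begin{enumerate}[label=(\alph*)]
\item at least $\frac14\min\{L_g,m_0\}-\kappa_g$ counters of $g$ are hit;
\item $|X_g|\le\sqrt{2\kappa_gQ_g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a uniformly random table. Fix $g$ and the local shadows of its units. The labels in $g$ are distinct, so all features of its units have independent table entries.

For (a), expose the $DL_g$ features of $U$ one at a time. While fewer than $m_0/2$ counters of $g$ are hit, each feature hits a new one with probability at least $1/(2D)$. So the number of hits dominates $\min\{m_0/2,Z\}$, where $Z$ is binomial with mean $L_g/2$. As $\E2^{-Z}\le2^{-L_g/4}$, we have $\Pr[Z\le L_g/4-\kappa_g]\le2^{-\kappa_g}$.

For (b), fix all indices and counters, and the signs of the representatives. Then $X_g$ is a sum of independent signs whose squared coefficients total at most $Q_g$. By Hoeffding's inequality, (b) fails with probability at most $2e^{-\kappa_g}$.

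There are at most $n$ groups. By \eqref{eq:shadowkraft}, the failure probabilities add up to at most $1/8$ for (a). For (b) they add up to at most $1/4$, for every choice of indices and counters.

It remains to find the table. Item (a) is trivial if $\kappa_g\ge m_0$. By Cauchy--Schwarz, Item (b) is trivial if $\kappa_g$ is at least the number of features of the units of $g$. Both thresholds are $O_\delta(\log n)$, so only $n^{O_\delta(1)}$ events matter, and Alice can list them.

She first fixes the indices and counters by the method of conditional probabilities. Each conditional probability is computed from a Markov chain whose state is the number of hit counters. She then tries all choices of the $O_\delta(\log n)$ signs.
\end{proof}

\begin{lemma}\label{lem:global}
Put $\gamma=2^{-12}$. Fix a table as in Lemma~\ref{lem:table}, and a test whose shadows all come from Lemma~\ref{lem:shadow}. Then $\sum_g|X_g|\le k$, and the number of hit counters is at least
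\[
\tfrac14\min\{\gamma m,\ (|U|-k)/4\}-k.
\]
\end{lemma}
\begin{proof}
Each unit lies in $D$ groups, so
\[
\sum_g\kappa_g\le D(r+1)\cdot19kw/\Delta'=O(kw^2r^5/V)\le k.
\]
The last step uses $r\le V^{1/8}$, $V\ge w^{10}$, and that $W$ is large. The entries of $\xi$ lie in $[-1,1]$, so $\sum_gQ_g\le\|\xi\|_1\le40kr$. By Item (b) and Cauchy--Schwarz,
\[
\sum_g|X_g|=O(kwr^3/\sqrt V)=O(kw^{-1/4})\le k.
\]

By Item (a), it remains to show that $\sum_g\min\{L_g,m_0\}\ge\min\{\gamma m,(|U|-k)/4\}$. Call a group \emph{full} if $L_g\ge m_0$. If at least a $\gamma$ fraction of the groups are full, we are done.

Otherwise, for fewer than $D/4$ indices $i$ is the fraction of full groups $(i,v)$ larger than $4\gamma=2^{-10}$. A unit that lies in more than $3D/4$ full groups lies in $D/2$ full groups with other indices. By Fact~\ref{fact:expander}, the fraction of such units is at most $2^D2^{-9(D/2-1)}\le1/W$. They contain at most $n/W=k$ true features. Each remaining feature of $U$ contributes at least $1/4$ to the sum of $L_g$ over the groups that are not full.
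\end{proof}

\subsection{Proof of Proposition~\ref{prop:predict}}\label{sec:together}

\paragraph*{\fbox{The encoding algorithm.}}
Alice sends the table of Lemma~\ref{lem:table}, and conveys the integer vector $\Phi F$ in three parts.

First she lists the counters of absolute value at least $W^3$, with their values. Since $\|\Phi F\|_1\le n$, there are at most $n/W^3$ of them, and an enumerative encoding takes $O(wn/W^3)=O(k)$ bits.

Next she sends all counters modulo $V^3$, using $O(k\log V)$ bits. Bob computes $\Phi\sum_jF_j(z,jV)$, which is within $\ell_1$-distance $6kV$ of $\Phi F$. Rounding it to the nearest integers with the right residues gives all but $12k/V^2$ counters.

The unlisted counters have $O(w)$ bits each. So Fact~\ref{fact:hamming} corrects them with $O(kw/V^2)=O(k)$ further bits.

\paragraph*{\fbox{The decoding algorithm.}}
Bob finds a distribution $\mu$ over walks that minimizes
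\[
\|\Phi F-\Phi\bar G\|_1,\qquad\text{where }\bar G=\E_{\omega\sim\mu}G(\omega).
\]
This is a linear program of polynomial size. Indeed, walks are the source-to-sink paths of an acyclic graph whose nodes record $j$, $q_j$, and the variation and mismatches used so far. The vector $G(\omega)$ is a sum over the nodes of the path, and distributions over paths correspond to unit flows.

For each $(j,t)$, Bob guesses the symbol that has weight more than $1/2$ in $\bar G$, if there is one.

\paragraph*{\fbox{Analysis of the algorithm.}}
Draw $\omega$ from $\mu$, let $o$ be its shadow from Lemma~\ref{lem:shadow}, and put $\bar\xi=F-\E H(o)$. By Lemma~\ref{lem:true}, the optimum of the program is $O(k)$. With Lemma~\ref{lem:shadow} this gives
\begin{equation}\label{eq:small}
\|\bar G-\E H(o)\|_1\le C_3k\qquad\text{and}\qquad\|\Phi\bar\xi\|_1\le C_3k,
\end{equation}
where $C_3$ is an absolute constant that does not depend on $C_2$.

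If Bob misses a true feature $f$, then $\bar G(f)\le1/2$. By \eqref{eq:small}, all but $10C_3k$ such features belong to
\[
U^*=\{f\text{ true}:\bar\xi(f)\ge0.4\}.
\]
So it suffices to prove $|U^*|=O(k)$.

Take $r$ independent copies $o^1,\dots,o^r$ of $o$. For a true feature $f$, the variable $1-H(o)(f)$ lies in $[0,1]$ and has mean $\bar\xi(f)$. By Chebyshev's inequality, its empirical mean deviates from $\bar\xi(f)$ by $0.1$ or more with probability at most $100\bar\xi(f)/r$. The sum of $\bar\xi(f)$ over the true features is at most $40kr$. Hence we can fix $o^1,\dots,o^r$ so that at most $4000k$ true features deviate.

Let $U$ be the set that these shadows define. Then $|U|\ge|U^*|-4000k$, and all but $4000k$ features $f\in U$ have $\bar\xi(f)\ge0.2$.

Let $R$ be the set of representatives. Define $\zeta\in\{0,\pm1\}^m$ to be the sign of the representative on each hit counter, and $0$ elsewhere. For every shadow $o$, the test $(o^1,\dots,o^r;o)$ satisfies
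\[
\langle\zeta,\Phi(F-H(o))\rangle=\sum_{f\in R}\big(1-H(o)(f)\big)+\sum_gX_g.
\]
Neither $\zeta$ nor $R$ depends on $o$. Taking expectations and using \eqref{eq:small} and Lemma~\ref{lem:global}, we get
\[
C_3k\ge\langle\zeta,\Phi\bar\xi\rangle\ge\sum_{f\in R}\bar\xi(f)-k\ge0.2\,(|R|-4000k)-k.
\]
Thus $|R|\le C_4k$ with $C_4=5C_3+4005$.

Now fix $C_2>4(C_4+1)/\gamma$, so that $\gamma m/4-k>C_4k$. Since $|R|$ is the number of hit counters, Lemma~\ref{lem:global} forces $(|U|-k)/16-k\le C_4k$. Therefore $|U|=O(k)$ and $|U^*|=O(k)$. \qed

\section{Discussion}\label{sec:discussion}

For a constant fraction of edits, deterministic document exchange can have optimal size and polynomial running time together. Several questions remain.
\begin{itemize}
\item \textbf{Explicitness.} The only random objects in Item (1) of Theorem~\ref{thm:main} are the bin maps. They are bipartite graphs in which a small linear-size set of left vertices loses only $O(A)$ neighbors per vertex. Explicit graphs with this expansion would make the optimal protocol explicit. So would any other explicit code that proves Lemma~\ref{lem:transfer}.
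\item \textbf{Running time.} Alice checks the local shadows of a whole group jointly, and this is what forces the exponent to depend on $\delta$. A faster check is the main obstacle to treating $k=o(n)$.
\item \textbf{Constants.} We did not optimize constants, and ours are very large. The best leading constant for efficient deterministic protocols is open.
\end{itemize}

\appendix

\section{Proof of Corollary~\ref{cor:codes}}

This is the standard reduction; see \cite{CJLW18}. Schulman and Zuckerman \cite{SZ99} give explicit binary codes of constant rate that correct a constant fraction of edits in polynomial time. So a string of $\ell$ bits can be protected against $2\delta n$ edits by a codeword of length $O(\ell+\delta n)$, which we pad to more than $\delta n$ bits.

Encode $x$ as $x$ followed by its protected sketch for $\Dcal_{n,2\delta}$. The decoder cuts the received word after $n$ bits. This cut is within $\delta n$ positions of the true boundary, so each part is within edit distance $2\delta n$ of what was sent. The decoder recovers the sketch from the second part, and then $x$ from the first. \qed

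\section{Lower Bound}

Fix $y\in\bin^n$. All strings within Hamming distance $\lfloor\delta n\rfloor$ of $y$ must have different sketches. So every protocol for $\Dcal_{n,\delta}$ has size $\Omega\big(\log\binom{n}{\lfloor\delta n\rfloor}\big)$, which is $\Omega(\delta\log(1/\delta))\,n$ for $n\ge1/\delta$. This matches Item (1) of Theorem~\ref{thm:main}.

\end{document}
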